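\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\eps}{\epsilon}
\newcommand{\End}{\operatorname{End}}
\allowdisplaybreaks

\title{Representation theory of affine mirabolic quantum $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

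\begin{abstract}
Goyal and Rosso classified the finite dimensional representations of mirabolic quantum $\sll_n$ and proved that they are semisimple. We extend both results to affine type, by an argument that covers finite type as well. The integrable lowest weight category is semisimple, and its simple objects are tensor products of simple $U_v(\widehat{\sll}_n)$-modules with $q$-deformed Fock spaces. More generally, every simple module is either such a tensor product with a finite or semi-infinite wedge space, or is faithful modulo its central character. We also show that our relations are exactly those satisfied by convolution on lattice chains and a vector. The main tool is an algebraic version of the Bernstein--Zelevinsky derivative.
\end{abstract}

\maketitle

\section{Introduction}

Convolution on pairs of flags over a finite field produces quantum $\sll_n$ (\cite{BLM}), and convolution on pairs of periodic lattice chains produces its affine version (\cite{GV}, \cite{L99}). Adding a vector to the pair of flags leads to the mirabolic quantum group $MU(n)$ of Rosso \cite{R} and of Fan, Zhang and Ma \cite{FZM}. Goyal and Rosso \cite[Theorems 5.1 and 5.3]{GR} proved that its finite dimensional modules over $\CC(v)$ are semisimple, and that the simple ones of type $\mathbf 1$ are the products $L_\lambda\otimes\Lambda^r$ of a simple $U_v(\sll_n)$-module with a quantum exterior power, $0\le r\le n$. Among their open problems is the extension of these results to the affine setting.

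The later work that we know of stays in finite type. It treats Schur--Weyl duality \cite{GR2}, canonical bases \cite{FMZ}, and the decomposition of the mirabolic Hecke algebra into matrix algebras over Hecke algebras (\cite{CLWY}, \cite{FLMZ}). In affine type, Finkelberg, Ginzburg and Travkin \cite{FGT} studied the mirabolic bimodule over the affine Hecke algebra. According to \cite{GR}, an affine construction is also discussed in Rosso's thesis, which we have not been able to consult.

In this paper we solve the affine problem, treating finite and affine type together. The results are arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:def} we define an algebra $R$ generated by $U=U_v(\widehat{\sll}_n)$ and idempotents $\ell_a$, $a\in\ZZ$. In finite type the same definition gives $MU(n)$. The algebra $R$ acts on $X\otimes W$ for every $U$-module $X$ and every \emph{wedge module} $W$. The wedge modules are the $q$-exterior powers $\Lambda^r$ ($r\geq0$), the $q$-Fock spaces $\ff_m$ ($m\in\ZZ$), and a one dimensional module $\ff_{-\infty}$. We put $\ff_\infty=\Lambda^0$.
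\item In Sections~\ref{sec:der} and~\ref{sec:units} we construct the derivatives of an arbitrary $R$-module. They give a subalgebra $A$ spanned by matrix units, and a factorization $R\cong A\otimes U$ of vector spaces.
\item Section~\ref{sec:class} contains the main results. Every module with finite dimensional weight spaces is a direct sum of modules $X\otimes W$ (Theorem~\ref{thm:equiv}). This holds over any field, and at roots of unity apart from a few small orders. Over $\CC(v)$, the integrable lowest weight category is semisimple, with simple objects $L^-_\lambda\otimes\ff_m$, $m\in\ZZ\cup\{\pm\infty\}$ (Theorem~\ref{thm:ss}). The finite type case of these two theorems recovers the results of Goyal and Rosso. With no finiteness hypothesis, the simple modules $X\otimes W$ are exactly the simple modules that are not faithful modulo their central character (Theorem~\ref{thm:simple}).
\item In Section~\ref{sec:conv} we justify the definition of $R$. At level zero, its relations are a complete set of relations among the generators acting by affine mirabolic convolution (Theorem~\ref{thm:conv}).
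\end{itemize}

The idea of tensoring with a wedge module comes from \cite{GR}. Our derivative is modelled on the functor $\Phi^-$ of Bernstein and Zelevinsky \cite{BZ} for the $p$-adic mirabolic group.

\subsection{Future Directions}
\begin{itemize}
\item In affine type there are simple modules not of the form $X\otimes W$. We do not know whether any of them is integrable.
\item Our proofs divide by $v+v^{-1}$, and by $v^2+1+v^{-2}$ for $\widehat{\sll}_2$. We do not treat the parameters at which these vanish.
\end{itemize}

\section{The mirabolic quantum group and its wedge representations}\label{sec:def}

\subsection{Background and Notation}
Fix $n\ge2$. In \emph{finite type} put $Z=\{1,\dots,n\}$ and $\II=\{1,\dots,n-1\}$. In \emph{affine type} put $Z=\ZZ$ and $\II=\{0,\dots,n-1\}$. The letters $i,j$ denote elements of $\II$, and $\equiv$ is congruence modulo $n$. Set
\[\langle i,a\rangle=\delta_{i\equiv a}-\delta_{i\equiv a-1},\qquad a_{ij}=\langle i,j\rangle-\langle i,j+1\rangle,\]
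so that $(a_{ij})$ is the Cartan matrix of type $A_{n-1}$ or $A_{n-1}^{(1)}$.

Unless stated otherwise, $K$ is any field and $v\in K^\times$ satisfies $v^4\ne1$. We write $[s]=(v^s-v^{-s})/(v-v^{-1})$ for an integer $s$, and $[k]=(k-k^{-1})/(v-v^{-1})$ for an operator $k$. In affine type with $n=2$ we also assume $[3]\neq0$.

Let $U$ be the $K$-algebra with generators $e_i,f_i,k_i^{\pm1}$ and relations
\begin{gather}
k_ik_j=k_jk_i,\qquad k_ie_jk_i^{-1}=v^{a_{ij}}e_j,\qquad k_if_jk_i^{-1}=v^{-a_{ij}}f_j,\label{eq:U1}\\
[e_i,f_j]=\delta_{ij}[k_i],\label{eq:U2}\\
\sum_{s=0}^{1-a_{ij}}(-1)^s\genfrac{[}{]}{0pt}{}{1-a_{ij}}{s}x_i^{1-a_{ij}-s}x_jx_i^s=0\qquad(i\neq j,\ x=e,f).\label{eq:U3}
\end{gather}
It is a Hopf algebra with $\Delta(e_i)=1\otimes e_i+e_i\otimes k_i$, $\Delta(f_i)=k_i^{-1}\otimes f_i+f_i\otimes1$ and $\Delta(k_i)=k_i\otimes k_i$. Let $U_i$ be the copy of $U_v(\sll_2)$ generated by $e_i,f_i,k_i^{\pm1}$.

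\begin{definition}
The \emph{mirabolic quantum group} $R$ is generated by $U$ and elements $\ell_a$, $a\in Z$, subject to
\begin{align}
&\ell_a\ell_b=\ell_{\max(a,b)},\qquad k_i\ell_a=\ell_ak_i,\tag{R1}\\
&\ell_ae_i=e_i\ell_a,\qquad \ell_af_i=f_i\ell_a&&(i\not\equiv a),\tag{R2}\\
&\ell_ae_i\ell_a=\ell_ae_i,\qquad \ell_af_i\ell_a=f_i\ell_a&&(i\equiv a),\tag{R3}\\
&[2]e_i\ell_ae_i=v^{-1}e_i^2\ell_a+v\ell_ae_i^2,\qquad [2]f_i\ell_af_i=v^{-1}\ell_af_i^2+vf_i^2\ell_a&&(i\equiv a),\tag{R4}\\
&vk_i\ell_af_i(1-\ell_a)e_i\ell_a=\ell_a-\ell_{a+1}&&(i\equiv a).\tag{R5}
\end{align}
In finite type we also put $\ell_0=1$.
\end{definition}

We will use these relations in the following block form.

\begin{lemma}\label{lem:rank1}
Let $e,f,k$ define an action of $U_v(\sll_2)$ on a vector space, and let $\ell$ be an idempotent operator that commutes with $k$ and satisfies \textup{(R3)}. With respect to $\ker\ell\oplus\operatorname{im}\ell$, write
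\[e=\begin{pmatrix}e_+&E\\0&e_-\end{pmatrix},\qquad f=\begin{pmatrix}f_+&0\\F&f_-\end{pmatrix}.\]
Then
\begin{equation}\label{eq:blocks}
[e_+,f_+]=[k]-EF,\quad [e_-,f_-]=[k]+FE,\quad f_+E=Ef_-,\quad Fe_+=e_-F.
\end{equation}
The relations \textup{(R4)} are equivalent to
\begin{equation}\label{eq:R4}
e_+E=v^2Ee_-,\qquad Ff_+=v^2f_-F,
\end{equation}
and they imply $EFE=v^{-1}Ek^{-1}$ and $FEF=v^{-1}k^{-1}F$.
\end{lemma}

\begin{proof}
Multiplying out $[e,f]=[k]$ and (R4) gives \eqref{eq:blocks} and \eqref{eq:R4}. Together they give $[e_+,f_+]E=v^2E[e_-,f_-]$. Since $kE=v^2Ek$, this reads
\[(1+v^2)EFE=[k]E-v^2E[k]=[2]Ek^{-1}.\]
Now divide by $1+v^2$. The last identity follows in the same way from $F[e_+,f_+]=v^2[e_-,f_-]F$.
\end{proof}

The algebra $MU(n)$ of \cite{GR} is generated, in finite type, by $U$ and $\ell_1$, subject only to (R1)--(R4) for $a=b=1$.

\begin{proposition}\label{prop:finite}
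In finite type, the natural map $MU(n)\to R$ is an isomorphism.
\end{proposition}

\begin{proof}
Use (R5) to define $\ell_2,\dots,\ell_n\in MU(n)$ recursively. It suffices to check the other relations. Let $\star$ be the anti-involution of $MU(n)$ that fixes $\ell_1$ and the $k_i$ and exchanges $e_i$ with $f_i$. It fixes each $\ell_a$, so the relations involving $f_i$ follow from those involving $e_i$.

Suppose that the relations hold for $\ell_1,\dots,\ell_a$, with $a<n$. Put
\[E_a=(1-\ell_a)e_a\ell_a,\qquad G_a=vk_a\ell_af_a(1-\ell_a),\qquad p=G_aE_a=\ell_a-\ell_{a+1}.\]
Lemma~\ref{lem:rank1} gives $E_ap=E_a$ and $pG_a=G_a$. Thus $p=\ell_ap\ell_a$ is idempotent, and (R1) follows. By \eqref{eq:blocks} and \eqref{eq:R4}, $p$ commutes with $\ell_ae_a\ell_a$, so $\ell_{a+1}$ commutes with $e_a$. It clearly commutes with $e_i$ for $|i-a|\geq2$.

Let $i=a\pm1$. Then $G_ae_i=v^{-1}e_iG_a$, so $pe_ip=e_ip$. The Serre relation gives
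\begin{equation}\label{eq:serreE}
e_i^2E_a-[2]e_iE_ae_i+E_ae_i^2=0.
\end{equation}
Multiplying on the left by $vG_a$, we get $[2]e_ipe_i=v^{-1}e_i^2p+vpe_i^2$. As $\ell_a$ commutes with $e_i$, the case $i=a+1$ proves (R3) and (R4) for $\ell_{a+1}$.

For $i=a-1$, multiply \eqref{eq:serreE} on the left by $1-\ell_{a-1}$. Using $E_a=(\ell_{a-1}-\ell_a)E_a$ and \eqref{eq:R4}, we get $[2]E_{a-1}(ve_iE_a-E_ae_i)=0$. Multiplying by $G_{a-1}$ gives $E_ae_i=v(\ell_{a-1}-\ell_a)e_iE_a$. Hence $pe_i=pe_ip=e_ip$, which completes (R2).
\end{proof}

\subsection{Wedge representations}
A \emph{configuration} is a subset $S\subseteq Z$ that is bounded below or, in affine type, the set $S=\ZZ$. Write $S_{\le c}$ and $S_{>c}$ for its intersections with $(-\infty,c]$ and $(c,\infty)$. Put $\eta_a(S)=\mathbf 1_S(a)-\mathbf 1_S(a+1)$, and let $s_aS$ be the image of $S$ under the transposition $(a,a+1)$. We call $S$ \emph{tame} if only finitely many $\eta_a(S)$ are nonzero. Two configurations $S,S'$ are \emph{equivalent} if $S\setminus S'$ and $S'\setminus S$ are finite sets of the same size.

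\begin{definition}
A \emph{wedge module} $W$ has a basis $u_S$ indexed by an equivalence class of tame configurations. With $\eta_a=\eta_a(S)$ and all sums taken over $a,b\equiv i$, put
\begin{equation}\label{eq:wedge}
k_iu_S=v^{\sum_a\eta_a}u_S,\qquad
e_iu_S=\sum_{a:\,\eta_a=-1}v^{\sum_{b<a}\eta_b}u_{s_aS},\qquad
f_iu_S=\sum_{a:\,\eta_a=1}v^{-\sum_{b>a}\eta_b}u_{s_aS}.
\end{equation}
For all $a\in Z$, put $\ell_au_S=u_S$ if $S_{\le a}=\emptyset$, and $\ell_au_S=0$ otherwise.
\end{definition}

Thus $U_i$ acts as on a tensor product over the pairs $\{a,a+1\}$ with $a\equiv i$, larger $a$ standing further to the left. A pair containing exactly one element of $S$ contributes the two dimensional representation, and any other pair contributes the trivial one.

Let $\Lambda^r$ be the wedge module of $r$-element sets, and $\Lambda=\bigoplus_r\Lambda^r$. Let $\ff_m$ be the wedge module containing $u_{Z_{>m}}$. In finite type the wedge modules are $\ff_m=\Lambda^{n-m}$, $0\le m\le n$, as in \cite{GR}. In affine type they are
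\[\Lambda^r\ \ (r\ge0),\qquad \ff_m\ \ (m\in\ZZ),\qquad \ff_{-\infty}=Ku_\ZZ,\]
and we also write $\ff_\infty=\Lambda^0$.

It is known that \eqref{eq:wedge} defines an action of $U$. In affine type, $\Lambda^r$ is the $q$-wedge space of \cite[\S1.3]{KMS} in its normally ordered basis. The reflection $S\mapsto-S$ identifies $\ff_m$ with a $q$-Fock space (\cite{H}, \cite{MM}, \cite[\S1.4]{KMS}), twisted by the automorphism $e_i\leftrightarrow f_{-1-i}$, $k_i\mapsto k_{-1-i}^{-1}$. All coefficients lie in $\ZZ[v^{\pm1}]$, so the relations hold for our $K$ and $v$.

\begin{lemma}
For a $U$-module $X$ and a wedge module $W$, the $U$-module $X\otimes W$ becomes an $R$-module when $\ell_a$ acts by $1\otimes\ell_a$.
\end{lemma}

\begin{proof}
Relations (R1) and (R2) are clear. Let $i\equiv a$. The idempotent $\ell_{a-1}$ commutes with $U_i$, and $\ell_a=\ell_{a+1}=0$ on its kernel. Its image is a sum of three $U_i$-modules, according to the size of $S\cap\{a,a+1\}$. For size $0$ or $2$, the operators $\ell_a$ and $\ell_{a+1}$ are both $1$ or both $0$, so (R3)--(R5) hold.

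The remaining summand has the form $Y\otimes(Ku_{\{a\}}\oplus Ku_{\{a+1\}})$ for a $U_i$-module $Y$, and $\ell_{a+1}=0$ on it. As operators on $Y$, the blocks of Lemma~\ref{lem:rank1} are $e_\pm=v^{\pm1}e_i$, $f_\pm=f_i$, $E=1$ and $F=k_i^{-1}$. These satisfy \eqref{eq:R4} and (R5).
\end{proof}

\section{Derivatives of a representation}\label{sec:der}

On a wedge module, $\ell_{a-1}-\ell_a$ selects the configurations with least element $a$. We now construct, for an arbitrary module, the operation of deleting this element.

\begin{definition}
A \emph{tower} is a family of vector spaces $N_a$, indexed by $\ZZ$ in affine type and by a final segment of $\{0,\dots,n\}$ in finite type. Each $N_a$ carries operators $e_i,f_i,k_i^{\pm1}$. There are maps $\iota:N_{a+1}\to N_a$ and $\pi:N_a\to N_{a+1}$ that commute with the $k_i$ and satisfy $\pi\iota=1$. We require the following.
\begin{enumerate}
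\item[(T1)] Relations \eqref{eq:U1}--\eqref{eq:U3} hold on $N_a$, except that $[e_i,f_i]=[k_i]+v^{-1}k_i^{-1}(1-\iota\pi)$ for $i\equiv a$.
\item[(T2)] $\pi e_i=e_i\pi$ and $f_i\iota=\iota f_i$ for all $i$.
\item[(T3)] The maps between $N_a$ and $N_{a+1}$ satisfy $e_i\iota=\iota e_i$ and $\pi f_i=f_i\pi$ if $i\not\equiv a+1$. If $i\equiv a+1$, they satisfy
\[e_i^2\iota-(1+v^2)e_i\iota e_i+v^2\iota e_i^2=0,\qquad \pi f_i^2-(1+v^2)f_i\pi f_i+v^2f_i^2\pi=0.\]
\end{enumerate}
\end{definition}

An $R$-module $M$ gives a tower $N(M)$ with $N_a=\ell_aM$, where $\iota$ is the inclusion and $\pi=\ell_{a+1}$. The operators on $N_a$ are $\ell_ae_i$, $f_i$ and $k_i$. Indeed, by (R2) and (R3), $N_a$ is a quotient of $M$ for the $e_i$ and a subspace stable under the $f_i$. This gives \eqref{eq:U3} and (T2). On $N_a$ we have $[\ell_ae_i,f_j]=\delta_{ij}[k_i]+\ell_af_j(1-\ell_a)e_i$, so (R2) and (R5) complete (T1). Finally, (T3) restates (R2) and (R4).

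Now let $N$ be any tower. Put $N'_a=\ker(\pi:N_{a-1}\to N_a)$, and use $\iota$ to write
\begin{equation}\label{eq:split}
N_{a-1}=N'_a\oplus N_a.
\end{equation}
By (T2), the $e_i$ are upper triangular and the $f_i$ are lower triangular for this decomposition. By (T3), they are block diagonal unless $i\equiv a$. Let $\bar e_i,\bar f_i$ be their diagonal blocks on $N'_a$, and set
\[e_i'=v^{-\langle i,a\rangle}\bar e_i,\qquad f_i'=\bar f_i,\qquad k_i'=v^{-\langle i,a\rangle}k_i\qquad\text{on }N'_a.\]

For $j\equiv a$, Lemma~\ref{lem:rank1} applies to $e_j,f_j,k_j$ and $\ell=\iota\pi$ on $N_{a-1}$. Let $E,F$ be the off-diagonal blocks, and let $p$ be the projection of $N_a$ onto $N'_{a+1}$. Comparing \eqref{eq:blocks} with (T1) on $N_a$ gives $FE=v^{-1}k_j^{-1}p$. The last assertion of the lemma then gives $E=Ep$ and $F=pF$. We may therefore define
\[\iota'=E:N'_{a+1}\to N'_a,\qquad \pi'=vk_jF:N'_a\to N'_{a+1},\]
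and we have $\pi'\iota'=1$. These maps commute with the $k_i'$, because $a_{ij}=\langle i,a\rangle-\langle i,a+1\rangle$.

\begin{proposition}\label{prop:der}
These data form a tower $N'$, which we call the \emph{derivative} of $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: axiom \textup{(T1)}.} Taking diagonal blocks of the relations on $N_{a-1}$ gives all the required relations on $N'_a$, except for $[e_i',f_i']$ with $i\equiv a-1$ or $i\equiv a$. If $i\equiv a-1$, then (T1) on $N_{a-1}$ gives
\[[e_i',f_i']=v[k_i]+k_i^{-1}=[vk_i]=[k_i'].\]
For $j\equiv a$ we have $EF=vk_j^{-1}\iota'\pi'$, so \eqref{eq:blocks} gives
\[[e_j',f_j']=v^{-1}[k_j]-k_j^{-1}\iota'\pi'=[k_j']+v^{-1}k_j'^{-1}(1-\iota'\pi').\]

\emph{Step 2: the node $j\equiv a$.} By \eqref{eq:blocks} and \eqref{eq:R4}, the maps $\iota'$ and $\pi'$ between $N'_a$ and $N'_{a+1}$ commute with both $e_j'$ and $f_j'$. This is (T2) and (T3) for $j$.

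\emph{Step 3: the nodes $i\ne j$.} The off-diagonal blocks of $[e_j,f_i]=0$ and $[e_i,f_j]=0$ give $f_i'\iota'=\iota'f_i'$ and $\pi'e_i'=e_i'\pi'$. This is (T2).

Write $e,f,k$ for $e_i',f_i',k_i'$, and put $m=-a_{ij}=\delta_{i\equiv a-1}+\delta_{i\equiv a+1}$. Define maps $N'_{a+1}\to N'_a$ by
\[Y_0=\iota',\qquad Y_{s+1}=eY_s-v^{2s}Y_se.\]
The $q$-binomial theorem and the off-diagonal block of the Serre relation for $e_i,e_j$ give
\[Y_{m+1}=\sum_{s=0}^{m+1}(-1)^sv^{ms}\genfrac{[}{]}{0pt}{}{m+1}{s}e^{m+1-s}\iota'e^s=0.\]
The Serre relation for $f_i,f_j$, together with $k_jf_i=v^mf_ik_j$, gives the identity obtained from this one by reversing products and exchanging $e\leftrightarrow f$ and $\iota'\leftrightarrow\pi'$. The relations proved so far are stable under this operation. It therefore suffices to prove the half of (T3) that concerns $e$. That half asks for $Y_1=0$ if $i\not\equiv a+1$, and for $Y_2=0$ if $i\equiv a+1$. So we are done unless $i\equiv a-1$, in which case we need $Y_m=0$.

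\emph{Step 4: the node $i\equiv a-1$.} By Step 1, $[e,f]=[k]$ on $N'_a$, and $[e,f]=[k]+v^{-1}k^{-1}\theta$ on $N'_{a+1}$. Here $\theta=0$ if $m=1$. If $m=2$, then $\theta$ is an idempotent, and it commutes with $e,f,k$ by Step 2 applied to $a+1$. Since $kY_s=v^{2s}Y_sk$, we have
\[[f,Y_{s+1}]=e[f,Y_s]-v^{2s}[f,Y_s]e+Y_sk^{-1}\bigl(v^{2s-1}\theta-[2s]\bigr).\]
Starting from $[f,Y_0]=0$, induction gives
\[[f,Y_s]=[s]\,Y_{s-1}k^{-1}\bigl(v^{s-2}\theta-[s-1]\bigr).\]
Take $s=m+1$. For $m=1$ we get $[2]Y_1=0$. The case $m=2$ occurs only for $\widehat{\sll}_2$, and gives $[3]Y_2(v\theta-[2])=0$. The operator $v\theta-[2]$ has eigenvalues among $-v^{-1}$ and $-[2]$, so it is invertible. In both cases $Y_m=0$.
\end{proof}

Let $N^{(r)}$ be the $r$-th derivative of $N=N(M)$. By \eqref{eq:split},
\begin{equation}\label{eq:pascal}
N_c^{(r)}=N_{c+1}^{(r)}\oplus N_{c+1}^{(r+1)}.
\end{equation}
Iterating from $b$ to $c\geq b$, we get a decomposition
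\[\ell_bM=N_b\cong\bigoplus_{I\subseteq(b,c]}N_c^{(|I|)},\]
where $I$ records the steps at which the second summand was chosen. Let
\[\psi^c_I:N_c^{(|I|)}\to M,\qquad \bar\psi^c_I:M\to N_c^{(|I|)}\]
be the inclusion of the summand indexed by $I$, and $\ell_b$ followed by the projection onto that summand. They do not depend on $b$.

Let $\Lambda^r_{b,c}\subseteq\Lambda^r$ be the span of the $u_I$ with $I\subseteq(b,c]$. If $b,c\not\equiv i$, then $\Lambda^r_{b,c}$ and $N_c^{(r)}$ are $U_i$-modules, and $\ell_bM$ is a direct summand of the $U_i$-module $M$.

\begin{proposition}\label{prop:tensor}
If $b,c\not\equiv i$, then the following map is an isomorphism of $U_i$-modules:
\[\Psi:\bigoplus_rN_c^{(r)}\otimes\Lambda^r_{b,c}\to N_b,\qquad y\otimes u_I\mapsto\psi_I^c(y).\]
\end{proposition}

\begin{proof}
We prove this for all towers. By coassociativity, it suffices to treat consecutive integers $b<c$ among those not congruent to $i$. If $c=b+1$, then $\langle i,c\rangle=0$, and \eqref{eq:split} is a decomposition of $U_i$-modules.

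Otherwise $b=a-1$ and $c=a+1$, with $a\equiv i$. The four summands are $N_{a+1}$, $N'_{a+1}$, $\iota'N'_{a+1}$ and $N''_{a+1}=\ker\pi'$. The first is killed by $E$ and the last by $F$. By (T3) and Step 2 above, both are $U_i$-submodules carrying their own actions; on the last one the two rescalings cancel. For $y\in N'_{a+1}$, the definitions give
\[e_iy=\iota'y+v^{-1}e_i'y,\qquad f_iy=f_i'y,\qquad e_i\iota'y=v\iota'e_i'y,\qquad f_i\iota'y=k_i'^{-1}y+\iota'f_i'y.\]
These are the formulas for the action on $y\otimes u_{\{a+1\}}$ and $y\otimes u_{\{a\}}$. The action of $k_i$ agrees as well.
\end{proof}

\section{Matrix units}\label{sec:units}

Let $I,J\subseteq Z_{\le c}$ be finite sets with $|I|=|J|$. The operator $\psi_I^c\bar\psi_J^c$ is natural in $M$, so it is the action of a unique element $\eps^c_{IJ}\in R$. We call $|I|$ its \emph{size}. By construction,
\begin{equation}\label{eq:units}
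\eps^c_{\emptyset\emptyset}=\ell_c,\qquad \eps^c_{IJ}\eps^c_{I'J'}=\delta_{JI'}\eps^c_{IJ'},\qquad \eps^c_{IJ}=\eps^{c+1}_{IJ}+\eps^{c+1}_{I\cup\{c+1\},J\cup\{c+1\}}.
\end{equation}

\begin{definition}
Let $A\subseteq R$ be the subalgebra spanned by $1$ and all the $\eps^c_{IJ}$. Let $A_{\ge r}$ be the ideal of $A$ spanned by the units of size at least $r$. Let $D$ be the commutative subalgebra spanned by $1$ and the $\eps^c_{II}$.
\end{definition}

\begin{lemma}\label{lem:action}
On $X\otimes W$, the element $\eps^c_{IJ}$ sends $x\otimes u_S$ to $x\otimes u_{I\cup S_{>c}}$ if $S_{\le c}=J$, and to $0$ otherwise. The algebra $A$ acts faithfully on $\Lambda$.
\end{lemma}

\begin{proof}
Let $N$ be the tower of $\bigoplus_WX\otimes W$. We claim that the bijections $N_a\to N'_a$, $x\otimes u_S\mapsto x\otimes u_{S\cup\{a\}}$, respect the tower structures. By \eqref{eq:wedge}, adjoining $a$ multiplies the coefficients of $e_i$ and $k_i$ by $v^{\langle i,a\rangle}$ and leaves those of $f_i$ unchanged. The map $\iota'$ moves the least element from $a+1$ to $a$, with coefficient $1$. Its left inverse $\pi'$ kills the configurations containing both $a$ and $a+1$. This proves the claim, and iterating it gives the formula.

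By \eqref{eq:units}, any element of $A$ is a combination of $1$ and of units with a common $c$. In finite type we may take $c=n$ and omit $1$. The formula shows that these operators on $\Lambda$ are linearly independent.
\end{proof}

\begin{theorem}\label{thm:pbw}
Multiplication $A\otimes U\to R$ is bijective, and $R$ acts faithfully on $U\otimes\Lambda$. Each $A_{\ge r}U$ is a two-sided ideal of $R$.
\end{theorem}

\begin{proof}
Let $b,c\not\equiv i$. The span of the $\eps^c_{IJ}$ of size $r$ with $I,J\subseteq(b,c]$ is a copy of $\End(\Lambda^r_{b,c})$. On any module, an element $\zeta$ of this span kills $\ker\ell_b$ and acts by $1\otimes\zeta$ in Proposition~\ref{prop:tensor}. Let $\mathsf S$ be the antipode. For $u\in U_i$ it follows that
\[u\zeta=\sum\bigl(u_{(3)}\circ\zeta\circ\mathsf S^{-1}(u_{(2)})\bigr)\,u_{(1)},\]
where the expression in parentheses is computed in $\End(\Lambda^r_{b,c})$. We can decrease $b$ and increase $c$ by \eqref{eq:units}, so $UA_{\ge r}\subseteq A_{\ge r}U$. Hence $AU$ is a subalgebra containing the generators. Thus $R=AU$, and $A_{\ge r}U$ is an ideal.

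For $\zeta\in A$ and $u\in U$, the product $\zeta u$ acts on $U\otimes\Lambda$ by
\begin{equation}\label{eq:twist}
\tau(u\otimes\zeta)=\sum u_{(1)}\otimes\zeta u_{(2)}\in U\otimes\End(\Lambda).
\end{equation}
This formula defines a bijection $\tau$ of $U\otimes\End(\Lambda)$, with inverse $u\otimes\zeta\mapsto\sum u_{(1)}\otimes\zeta\,\mathsf S^{-1}(u_{(2)})$. By Lemma~\ref{lem:action}, the composite $A\otimes U\to R\to\End(U\otimes\Lambda)$ is injective.
\end{proof}

We grade $R$ by $\deg e_i=1$, $\deg f_i=-1$ and $\deg k_i=\deg\ell_a=0$. Each wedge module has a grading, unique up to shift, for which replacing $a+1\in S$ by $a$ raises the degree of $u_S$ by one. Faithfulness on $U\otimes\Lambda$ shows that $\eps^c_{IJ}$ is homogeneous of degree $\deg u_I-\deg u_J$, and that $D$ commutes with the $k_i$.

\section{Classification of representations}\label{sec:class}

\subsection{Diagonal modules}
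For an $R$-module $M$ and a configuration $S$, put
\[M_S=\{x\in M\mid \eps^c_{II}x=\delta_{I,S_{\le c}}\,x\text{ for all }c,I\},\qquad M^t=\bigoplus_{S\text{ tame}}M_S.\]

\begin{proposition}\label{prop:tame}
For every $R$-module $M$, the subspace $M^t$ is a submodule. It is isomorphic to $\bigoplus_WX_W\otimes W$ for some $U$-modules $X_W$, with $M_S$ corresponding to $X_W\otimes u_S$.
\end{proposition}

\begin{proof}
In affine type, $M_\ZZ$ is the common kernel of the $\ell_a$. For any $i$, it is also the common kernel of those with $a\not\equiv i$. So it is a submodule, equal to $M_\ZZ\otimes\ff_{-\infty}$.

Let $S,S'\ne\ZZ$ be equivalent, and choose $c$ with $S_{>c}=S'_{>c}$. By \eqref{eq:units}, the unit $\eps^c_{S'_{\le c},S_{\le c}}$ restricts to an isomorphism $\eps_{S'S}:M_S\to M_{S'}$ that does not depend on $c$. These isomorphisms are transitive. They identify the sum of the $M_S$ over a tame class with $X\otimes W$, as an $A$-module, for some vector space $X$.

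Fix $i$, and take $b,c\not\equiv i$ with $S_{\leq b}=\emptyset$. In finite type take $b=0$ and $c=n$. Put $I=S_{\le c}$, and write $x\in M_S$ as $\Psi(y\otimes u_I)$. Whether or not $S$ is tame, Proposition~\ref{prop:tensor} gives
\begin{equation}\label{eq:ex}
e_ix=\sum_{\substack{a\equiv i,\ a<c\\ \eta_a(S)=-1}}v^{\sum_{a'\equiv i,\,a'<a}\eta_{a'}(S)}\,\eps_{s_aS,S}\,x+\Psi(e_iy\otimes k_iu_I).
\end{equation}
If $S$ is tame, the sum is independent of $c$ for large $c$, and hence so is the last term. That term is fixed by $\eps^c_{II}$ for all these $c$, so it lies in $M_S$. The same reasoning applies to $k_i^{\pm1}$ and $f_i$.

Thus, for $z\in\{e_i,f_i,k_i^{\pm1}\}$, the operator $\psi_I^cz\bar\psi_I^c$ preserves $M_S$ and does not depend on large $c\not\equiv i$. These operators commute with the $\eps_{S'S}$, so they define operators $e_i,f_i,k_i^{\pm1}$ on $X$. By Proposition~\ref{prop:tensor}, the generators of $U$ act on $X\otimes W$ by the coproduct formulas. In particular, $X\otimes W$ is a submodule.

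It remains to check the relations of $U$ on $X$. Relations \eqref{eq:U1} hold because our operators are scalar multiples of the components $M_S\to M_S$ of the generators. In the Hopf algebra defined by \eqref{eq:U1} alone, each relator $\rho$ in \eqref{eq:U2} and \eqref{eq:U3} is skew-primitive: $\Delta(\rho)=\rho\otimes g+g'\otimes\rho$, with $g,g'$ monomials in the $k_i^{\pm1}$. This is the usual computation showing that $\Delta$ is well defined; see \cite[Ch.~4]{J}. Since $\rho$ kills both $X\otimes W$ and $W$, it kills $X$.
\end{proof}

\begin{definition}
An $R$-module is \emph{diagonal} if $D$ acts locally finitely on it.
\end{definition}

In finite type $D$ is finite dimensional, so every module is diagonal. In affine type, the diagonal modules include the finite dimensional ones. They also include every graded module that is a sum of finite dimensional weight spaces, where a weight space is a joint eigenspace of the $k_i$ in a graded piece. This is because $D$ preserves weight spaces.

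\begin{theorem}\label{thm:equiv}
The functor $(X_W)_W\mapsto\bigoplus_WX_W\otimes W$ is an equivalence from the product of copies of the category of $U$-modules, one for each wedge module, to the category of diagonal $R$-modules. In particular, the simple diagonal modules are the $X\otimes W$ with $X$ simple, and the isomorphism class of such a module determines $W$ and $X$.
\end{theorem}

\begin{proof}
The modules $X\otimes W$ are diagonal by Lemma~\ref{lem:action}. Conversely, let $M$ be diagonal. Since $D$ is commutative and spanned by idempotents, $M$ is a sum of eigenspaces for characters of $D$. By \eqref{eq:units}, a character either vanishes on all the $\eps^c_{II}$, or takes the value $1$ on exactly one $\eps^c_{I_cI_c}$ for each $c$, with $I_c=(I_{c+1})_{\le c}$. Hence $M=\bigoplus_SM_S$, summed over all configurations.

Let $0\ne x\in M_S$. By \eqref{eq:ex}, $e_ix$ has a nonzero component in $M_{s_aS}$ whenever $a\equiv i$ and $\eta_a(S)=-1$. So only finitely many $\eta_a(S)$ equal $-1$. The nonzero $\eta_a(S)$ alternate in sign, so $S$ is tame. Thus $M=M^t$, and Proposition~\ref{prop:tame} applies.

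An $A$-linear map $X\otimes W\to X'\otimes W'$ preserves the eigenspaces of $D$ and commutes with the $\eps_{S'S}$. It is therefore zero unless $W=W'$, in which case it has the form $\phi\otimes1$. The coproduct formulas show that $\phi\otimes1$ is $U$-linear exactly when $\phi$ is. The last assertion follows because submodules of diagonal modules are diagonal.
\end{proof}

In finite type with $K=\CC(v)$, Theorem~\ref{thm:equiv} and complete reducibility for $U_v(\sll_n)$ give the classification and semisimplicity theorems of \cite{GR}.

\subsection{Semisimplicity}
Let $K=\CC(v)$, with $v$ an indeterminate. Let $\oo^-_{\mathrm{int}}$ be the category of graded $R$-modules that are bounded below, have finite dimensional graded pieces, and are integrable of type $\mathbf 1$. The last condition means that the $k_i$ are diagonalizable with eigenvalues in $v^\ZZ$, and that the $e_i,f_i$ are locally nilpotent.

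The corresponding category of $U$-modules is semisimple. Up to shift, its simple objects are the simple modules $L_\lambda^-$ of lowest weight $-\lambda$, with $\lambda$ dominant integral (\cite[\S6.2]{L93}).

\begin{theorem}\label{thm:ss}
The category $\oo^-_{\mathrm{int}}$ is semisimple. Up to shift, its simple objects are the pairwise non-isomorphic modules
\[L^-_\lambda\otimes\ff_m,\]
where $\lambda$ is dominant integral, $m\in\ZZ\cup\{\pm\infty\}$ in affine type, and $0\le m\le n$ in finite type.
\end{theorem}

\begin{proof}
Every object is diagonal, so it has the form $\bigoplus_WX_W\otimes W$. The $\eps_{S'S}$ are homogeneous, so this is a decomposition of graded modules.

Each $X_W\cong M_S$ is bounded below and has finite dimensional graded pieces. It is integrable of type $\mathbf 1$: up to powers of $v$, the operators $k_i$, $e_i^s$ and $f_i^s$ on $X_W$ are the components $M_S\to M_S$ of the same operators on $M$. Hence $X_W$ is a direct sum of shifts of modules $L_\lambda^-$. In affine type, $\Lambda^r$ is not bounded below for $r\geq1$, so it cannot occur.

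Conversely, each $\ff_m$ lies in $\oo^-_{\mathrm{int}}$, since its basis is indexed by a set of partitions and graded by their size. So $L_\lambda^-\otimes\ff_m$ lies in $\oo^-_{\mathrm{int}}$. These modules are simple and pairwise non-isomorphic by Theorem~\ref{thm:equiv}.
\end{proof}

\begin{remark}
In affine type, the Fock space $\ff_m$ ($m\in\ZZ$) has infinite length over $U$ (\cite{KMS}), but it is simple over $R$. The choice of lowest weights matters: a finite dimensional module, or a diagonal graded module that is bounded above, involves only $\ff_{\pm\infty}$.
\end{remark}

\begin{example}
Integrability alone does not imply that a module is diagonal. In affine type, let $X$ have basis $x_a$, $a\in\ZZ/n$, with
\[k_ix_a=v^{-\langle i,a\rangle}x_a,\qquad e_ix_a=-v^{-1}\delta_{i\equiv a}x_{a+1},\qquad f_ix_{a+1}=-v\delta_{i\equiv a}x_a.\]
The action of $R$ on $X\otimes\Lambda^1$ extends to $\prod_aX\otimes u_{\{a\}}$. Put $w=\sum_{a>0}x_a\otimes u_{\{a\}}$. Then $k_iw=w$, and the vectors $e_iw$, $f_iw$ and $(1-\ell_a)w$ are finite sums. So $X\otimes\Lambda^1+Kw$ is an integrable extension of $\Lambda^0$ by $X\otimes\Lambda^1$. It does not split, since no nonzero vector is fixed by all the $\ell_a$.
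\end{example}

\subsection{Arbitrary simple modules}
For the rest of the paper we work in affine type. The element $\kappa=k_0\cdots k_{n-1}$ is central in $R$ and acts by $1$ on $\Lambda$. Put $\bar U=U/(\kappa-1)$ and $V=\Lambda^1$. The next lemma is a form of a known faithfulness property (compare \cite{L00}); we include a proof.

\begin{lemma}\label{lem:sep}
Let $K=\CC(v)$. A finite dimensional subspace $C\subseteq\bar U$ acts faithfully on $V^{\otimes s}$ for large $s$.
\end{lemma}

\begin{proof}
Let $\mathbb A=\CC[v]_{(v-1)}$, and let $\bar U_{\mathbb A}$ be the $\mathbb A$-subalgebra generated by the $e_i$, $f_i$, $k_i^{\pm1}$ and $(k_i-1)/(v-1)$. By the triangular decomposition, $\mathbb A$-valued linear forms separate its elements: the graded pieces of the positive and negative parts are free, and the Cartan part can be evaluated at integral weights of level zero. Hence $C\cap\bar U_{\mathbb A}$ is a lattice in $C$, and its reduction embeds in $\bar U_{\mathbb A}/(v-1)$.

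By the Serre presentation \cite[Theorems 7.4 and 9.11]{K}, the algebra $\bar U_{\mathbb A}/(v-1)$ is a quotient of $U(\mathfrak g)$, where $\mathfrak g=\sll_n[t^{\pm1}]$. So it suffices to show that, at $v=1$, a nonzero element of $U(\mathfrak g)$ of PBW degree $m\le s$ acts nontrivially on $V^{\otimes s}$. Its image in $(\End(V)/\CC)^{\otimes m}\otimes\End(V)^{\otimes(s-m)}$ is its symmetrized symbol tensored with $1$. This is nonzero, because $\mathfrak g$ embeds in $\End(V)/\CC$.
\end{proof}

\begin{proposition}\label{prop:faithful}
Let $K=\CC(v)$, let $\pp$ be a maximal ideal of $K[\kappa^{\pm1}]$, and let $X_0,X_1,\dots$ be nonzero $U$-modules killed by $\pp$. Then the annihilator of $\bigoplus_rX_r\otimes\Lambda^r$ in $R$ is $R\pp$.
\end{proposition}

\begin{proof}
The annihilator contains $R\pp$. Let $z$ be any element of it. Define $z_{IJ}\in U$ by requiring $z(x\otimes u_J)=\sum_Iz_{IJ}x\otimes u_I$ in $X\otimes\Lambda$, for all $U$-modules $X$. The bijection $\tau$ in \eqref{eq:twist} is $K[\kappa^{\pm1}]$-linear. By Theorem~\ref{thm:pbw}, it therefore suffices to prove that each $u=z_{IJ}$ lies in $U\pp$. Put $r=|I|=|J|$.

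We first show that $u$ kills $X_{r+s}\otimes V^{\otimes s}$ for every $s$. On the span of the tensors with $\max J'<t_1<\dots<t_s$, consider the injective map
\[x\otimes u_{\{t_s\}}\otimes\dots\otimes u_{\{t_1\}}\otimes u_{J'}\longmapsto x\otimes u_{J'\cup\{t_1,\dots,t_s\}}\in X_{r+s}\otimes\Lambda^{r+s}.\]
By \eqref{eq:wedge}, it commutes with $e_i,f_i,k_i$ on tensors for which the successive gaps between $\max J',t_1,\dots,t_s$ are at least $2$. It commutes with $\ell_a$, acting on the last factor, when $t_1>a$. The element $z$ is a combination of words of bounded length involving finitely many $\ell_a$. So $z$ kills the displayed tensor with $J'=J$, once $t_1$ and all the gaps are large. Thus $u$ kills $x\otimes u_{\{t_s\}}\otimes\dots\otimes u_{\{t_1\}}$ for these $t_1,\dots,t_s$. Since $u_{\{t\}}\mapsto u_{\{t+n\}}$ is a $U$-automorphism of $V$, the same holds for all $t_1,\dots,t_s$.

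Now $U$ is free over $K[\kappa^{\pm1}]$, with a basis of products $\beta=\beta^-\beta^0\beta^+$. Here $\beta^\pm$ run over bases of $U^\pm$ that are homogeneous for the root lattice grading, and $\beta^0$ runs over the monomials in $k_1^{\pm1},\dots,k_{n-1}^{\pm1}$. Write $u=\sum c_\beta\beta$. We may discard the terms with $c_\beta\in\pp$. Suppose that some remain, and choose one, $\beta_0$, of maximal length in the $e_i$ and $f_i$.

In $U\otimes\bar U$, the element $\Delta(c_\beta\beta)$ is $c_\beta g_\beta\otimes\beta$ plus terms whose second factors are shorter basis elements. Here $g_\beta$ is a monomial in the $k_i^{\pm1}$. If $\phi$ is the coordinate function of $\beta_0$ on $\bar U$, then $(\mathrm{id}\otimes\phi)\Delta(u)=c_{\beta_0}g_{\beta_0}$. By Lemma~\ref{lem:sep}, on the span of the second factors of $\Delta(u)$, the function $\phi$ is a combination of matrix coefficients of some $V^{\otimes s}$. So $c_{\beta_0}g_{\beta_0}$ kills $X_{r+s}$. But it acts invertibly, a contradiction.
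\end{proof}

When $K=\CC(v)$, a simple $R$-module has countable dimension over an uncountable field. By Dixmier's lemma, it is killed by a unique maximal ideal $\pp\subset K[\kappa^{\pm1}]$. We call $\pp$ its \emph{central character}.

\begin{theorem}\label{thm:simple}
Let $M$ be any simple $R$-module.
\begin{enumerate}
\item $M\cong X\otimes W$ for a simple $U$-module $X$ and a wedge module $W$ if and only if some nonzero element of $A$ kills $M$.
\item Let $K=\CC(v)$, and let $\pp$ be the central character of $M$. Then exactly one of the following holds: $M$ has the form $X\otimes W$, or $M$ is a faithful $R/R\pp$-module. The second case occurs for every maximal ideal $\pp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The module $X\otimes\Lambda^r$ is killed by $A_{\ge r+1}$. The module $X\otimes\ff_m$ with $m<\infty$ is killed by $\ell_a$ for $a>m$.

Conversely, suppose that $0\ne\zeta\in A$ kills $M$. By Proposition~\ref{prop:tame}, it suffices to show that $M^t\neq0$. This is clear if all the $\ell_a$ kill $M$, so assume that they do not. By Lemma~\ref{lem:action}, $\zeta\ell_b\ne0$ for some $b$. Multiplying by matrix units, we find that some $\eps^c_{JJ}$ kills $M$. So the spaces $N_c^{(r)}$, $r\ge0$, include a zero one, and by our assumption also a nonzero one.

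Choose $s$ with $N_c^{(s)}\ne0$ such that $N_c^{(s+1)}$ or $N_c^{(s-1)}$ is zero, where $s\geq1$ in the second case. Let $I\subseteq\ZZ_{\le c}$ have $s$ elements. In the first case, \eqref{eq:pascal} gives $N^{(s+1)}_{c+t}=0$ for all $t\ge0$, so the image of $\psi_I^c$ lies in $M_I$. In the second case it gives $N^{(s-1+t)}_{c+t}=0$ for all $t\ge0$, so the image lies in $M_{I\cup\ZZ_{>c}}$. Both configurations are tame.

(2) The two cases exclude each other, by (1) and because $R\pp\cap A=0$. Suppose that $M$ is not of the form $X\otimes W$, and let $\mathcal I$ be its annihilator. Then $\mathcal I\cap A=0$.

Fix $r$ and an $r$-element set $I\subseteq\ZZ_{\leq c}$, and consider the module $B=R/(\mathcal I+A_{\ge r+1}U)$. Units of size $r+1$ kill $B$, so $B_I=\eps^c_{II}B$. If this space were zero, we could write $\eps^c_{II}=z+y$ with $z\in\mathcal I$ and $y\in A_{\ge r+1}U$. For large $c'$ we have $\eps^{c'}_{II}y=0$, and so $\eps^{c'}_{II}=\eps^{c'}_{II}z\in\mathcal I$, which is impossible. By Proposition~\ref{prop:tame}, $B$ therefore contains $X_r\otimes\Lambda^r$ for some $X_r\ne0$. This module is killed by $\mathcal I$, and in particular $\pp$ kills $X_r$. Proposition~\ref{prop:faithful} gives $\mathcal I=R\pp$.

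Finally, fix $\pp$ and a configuration $S$ that is not tame. The left ideals $R\pp+R(1-\eps^c_{S_{\le c},S_{\le c}})$ increase with $c$. Each is proper, as it kills $1\otimes u_{S_{\le c}}\in(U/U\pp)\otimes\Lambda$. A maximal left ideal containing their union gives a simple module $M$ with central character $\pp$ and $M_S\ne0$. This module is not of the form $X\otimes W$.
\end{proof}

\section{Convolution on lattice chains}\label{sec:conv}

Let $\KK=\mathbb F_q((t))$, $\oo=\mathbb F_q[[t]]$, $K=\CC$ and $v=\sqrt q$. Let $\mathcal X_d$ be the set of chains $L=(L_a)_{a\in\ZZ}$ of $\oo$-lattices in $\KK^d$ with $L_{a-1}\subseteq L_a$ and $L_{a-n}=tL_a$. Put $\lambda_a=\dim_{\mathbb F_q}L_a/L_{a-1}$. Write $\tilde L\subset_iL$ if $\tilde L_a\subseteq L_a$ has codimension $\delta_{i\equiv a}$ for all $a$.

Let $\TT_d$ be the space of locally constant, compactly supported functions on $\mathcal X_d\times\KK^d$, where $\mathcal X_d$ is discrete. Define
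\begin{align*}
(e_i\varphi)(L,y)&=v^{1-\lambda_i}\sum_{\tilde L\subset_iL}\varphi(\tilde L,y),&(k_i\varphi)(L,y)&=v^{\lambda_i-\lambda_{i+1}}\varphi(L,y),\\
(f_i\varphi)(L,y)&=v^{1-\lambda_{i+1}}\sum_{L\subset_i\tilde L}\varphi(\tilde L,y),&(\ell_a\varphi)(L,y)&=\int_{L_a}\varphi(L,y-y')\,dy',
\end{align*}
where $dy'$ is the Haar probability measure on $L_a$. These operators are convolutions with $\mathrm{GL}_d(\KK)$-invariant kernels on $\mathcal X_d\times\mathcal X_d\times\KK^d$. They are the generators of the mirabolic quantum Schur algebra (see \cite[\S2.3]{GR2}), with flags replaced by lattice chains. The operators $e_i,f_i,k_i$ satisfy the relations of $\bar U$ by \cite{GV} and \cite{L99}.

\begin{theorem}\label{thm:conv}
\begin{enumerate}
\item These operators make $\TT_d$ an $R$-module. It contains a copy of $\Lambda^d$ and is killed by $A_{\ge d+1}$.
\item Every simple module over the algebra that they generate has the form $X\otimes W$, with $W$ one of $\Lambda^0,\dots,\Lambda^d,\ff_{-\infty}$.
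\item Let $z$ be a noncommutative polynomial in the generators, with coefficients in $\CC[v^{\pm1}]$. Then $z$ kills $\bigoplus_d\TT_d$ for all but finitely many $q$ if and only if $z=0$ in $R/(\kappa-1)$ over $\CC(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We apply a Fourier transform and then pass to a hyperplane. This is the method of \cite{BZ}, and it is used for the finite mirabolic Hecke algebra in \cite{FLMZ}. We have $\TT_0=\Lambda^0$, so let $d\ge1$.

Fix a character $\chi$ of $\KK$ that is trivial on $\oo$ but not on $t^{-1}\oo$. For a linear form $\xi\ne0$ on $\KK^d$, integration against $\chi(\xi(y))$ maps $\TT_d$ onto the space $M^\xi$ of finitely supported functions on $\mathcal X_d$. Together, these maps embed $\TT_d$ in $\prod_{\xi\ne0}M^\xi$. They commute with $U$, and they turn $\ell_a$ into multiplication by the indicator function of the condition $\xi(L_a)\subseteq\oo$. It suffices to check the relations on $M^\xi$, where (R1)--(R3) are clear.

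Let $i\equiv a$. Call $L$ good if $\xi(L_a)\subseteq\oo$, and bad otherwise. Suppose that a good chain lies two $\subset_i$-steps below a bad one. Then $\xi$ induces a nonzero form on a plane over $\mathbb F_q$. Of the $q+1$ intermediate chains, one is good and $q=v^2$ are bad. This is \eqref{eq:R4}.

A bad chain has at most one good chain one step below it. A good chain $L$ has $q^{\lambda_{a+1}-1}$ bad chains one step above it if $\xi(L_{a+1})\not\subseteq\oo$, and none otherwise. Hence
\[FE=v^{1-\lambda_a-\lambda_{a+1}}q^{\lambda_{a+1}-1}(\ell_a-\ell_{a+1})=v^{-1}k_i^{-1}(\ell_a-\ell_{a+1}),\]
which is (R5).

Next we show that $N(M^\xi)'\cong N(\TT_{d-1})$. Identify $H=\ker\xi$ with $\KK^{d-1}$, and fix $y_0$ with $\xi(y_0)=t^{-1}$. The space $N(M^\xi)'_a$ consists of the functions supported on chains with $\xi(L_{a-1})\subseteq\oo$ and $\xi(L_a)\not\subseteq\oo$. These chains are parametrized by $L'\in\mathcal X_{d-1}$ and $y\in H/L'_a$, through
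\[L(L',y,a)_b=L'_b+\oo(y_0+y)\qquad(a\le b<a+n).\]
They satisfy $\lambda_b=\lambda'_b+\delta_{b\equiv a}$. Let $|L'_b|$ be the dimension of $L'_b$ relative to a fixed lattice. We get bijections
\[\Theta_a:\ell_a\TT_{d-1}\to N(M^\xi)'_a,\qquad(\Theta_a\varphi)(L(L',y,a))=v^{|L'_{a-1}|}\varphi(L',y).\]

We have $L(\tilde L',\tilde y,a)\subset_iL(L',y,a)$ exactly when $\tilde L'\subset_iL'$ and $\tilde y\in y+L'_a$. Given the other data, there are $q^{\delta_{i\equiv a}}$ choices of $\tilde y$. Therefore
\[\bar e_i\Theta_a=v^{\langle i,a\rangle}\Theta_a\ell_ae_i,\qquad\bar f_i\Theta_a=\Theta_af_i,\qquad k_i\Theta_a=v^{\langle i,a\rangle}\Theta_ak_i.\]
For $j\equiv a$, we have $L(\tilde L',\tilde y,a+1)\subset_jL(L',y,a)$ exactly when $\tilde L'=L'$ and $y\in\tilde y+L'_{a+1}$. Here $y$ determines $\tilde y$, and $\tilde y$ allows $q^{\lambda'_{a+1}}$ choices of $y$. This gives $\iota'\Theta_{a+1}=\Theta_a\iota$ and $\pi'\Theta_a=\Theta_{a+1}\ell_{a+1}$. So $\Theta$ is an isomorphism of towers.

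Derivatives are formed from natural direct summands, so they are exact and commute with products. Hence $N(\TT_d)^{(r)}$ maps onto $N(\TT_{d-1})^{(r-1)}$, and embeds in a product of copies of it. By induction on $d$, we find that $N(\TT_d)^{(d+1)}=0$, and that $N(\TT_d)^{(d)}$ is nonzero and is killed by the $e_i$, $f_i$ and $k_i-1$. The first statement says that $A_{\ge d+1}$ kills $\TT_d$. It also gives $(\TT_d)_I\cong N(\TT_d)^{(d)}_c$ for $|I|=d$ and large $c$. By Proposition~\ref{prop:tame} and its proof, $\TT_d$ contains $X\otimes\Lambda^d$, where $X\neq0$ is a sum of trivial $U$-modules.

(2) This follows from (1) and Theorem~\ref{thm:simple}(1), since the listed wedge modules are the only ones killed by $A_{\ge d+1}$.

(3) If $z=0$ in $R/(\kappa-1)$, clear denominators and apply (1). Conversely, suppose that $z$ kills every $\TT_d$ for infinitely many $q$. By (1), it kills $\Lambda$ for infinitely many values of $v$. Its matrix entries on $\Lambda$ are Laurent polynomials, so it kills $\Lambda$ over $\CC(v)$. Proposition~\ref{prop:faithful}, with every $X_r$ trivial, gives $z\in R(\kappa-1)$.
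\end{proof}

\begin{thebibliography}{CLWY}
\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $\mathrm{GL}_n$}, Duke Math. J. 61 (1990), 655--677.
\bibitem[BZ]{BZ} I.~Bernstein and A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.
\bibitem[CLWY]{CLWY} J.~Chen, Y.~Liu, J.~Wan and X.~Yu, \emph{Cellular bases of mirabolic Hecke algebras}, arXiv:2610.25268.
\bibitem[FLMZ]{FLMZ} Z.~Fan, M.~Liu, H.~Ma and Z.~Zhang, \emph{A new realization of mirabolic Hecke algebra}, arXiv:2612.10193.
\bibitem[FMZ]{FMZ} Z.~Fan, H.~Ma and Z.~Zhang, \emph{Positivity of the mirabolic quantum groups}, arXiv:2610.39010.
\bibitem[FZM]{FZM} Z.~Fan, Z.~Zhang and H.~Ma, \emph{Geometric approach to mirabolic Schur--Weyl duality of type A}, arXiv:2404.05594.
\bibitem[FGT]{FGT} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, Selecta Math. 14 (2009), 607--628.
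\bibitem[GV]{GV} V.~Ginzburg and E.~Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Internat. Math. Res. Notices (1993), 67--85.
\bibitem[GR]{GR} P.~Goyal and D.~Rosso, \emph{Representation theory of mirabolic quantum $\sll_n$}, arXiv:2510.07469.
\bibitem[GR2]{GR2} P.~Goyal and D.~Rosso, \emph{Combinatorial description of the mirabolic quantum Schur--Weyl duality}, arXiv:2610.35943.
\bibitem[H]{H} T.~Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. 127 (1990), 129--144.
\bibitem[J]{J} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem[K]{K} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KMS]{KMS} M.~Kashiwara, T.~Miwa and E.~Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995), 787--805.
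\bibitem[L93]{L93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[L99]{L99} G.~Lusztig, \emph{Aperiodicity in quantum affine $\mathfrak{gl}_n$}, Asian J. Math. 3 (1999), 147--177.
\bibitem[L00]{L00} G.~Lusztig, \emph{Transfer maps for quantum affine $\sll_n$}, in: Representations and quantizations (Shanghai, 1998), China Higher Education Press, 2000.
\bibitem[MM]{MM} K.~Misra and T.~Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\sll}(n))$}, Comm. Math. Phys. 134 (1990), 79--88.
\bibitem[R]{R} D.~Rosso, \emph{Mirabolic quantum $\sll_2$}, Transform. Groups 23 (2018); arXiv:1509.04790.
\end{thebibliography}

\end{document}
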